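\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
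\newcommand{\eca}{\mathrm{ECa}}
\newcommand{\ep}{\varepsilon}

\title[Poincar\'e series of cusps via coordinate arrangements]
{Motivic Poincar\'e series of cusp singularities\\ via coordinate arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{cusp singularities, divisorial filtration, motivic Poincar\'e series,
subspace arrangements, effective Cartier divisors}
\subjclass[2020]{Primary 32S25; Secondary 14J17, 05A15}

\begin{document}

\begin{abstract}
Nagy and N\'emethi proved that the analytic and the topological motivic Poincar\'e
series of a cusp singularity agree, and computed them through the Abel map of the
exceptional curve. We give a short direct proof of their theorem. The subspace
arrangements which define the series turn out to be coordinate arrangements, so their
complements are unions of tori, and counting these tori amounts to counting words in
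two letters. The same coordinates trivialize the Abel map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A resolution of a complex normal surface singularity determines a divisorial
filtration, and hence a multivariable Poincar\'e series $\cP(\bt)$ \cite{CDG,CHR,NPS}.
If the link is a rational homology sphere, one compares it with a series $\cZ(\bt)$
read from the resolution graph. The two agree for rational singularities and, more
generally, for splice quotients \cite{CDG,NPS,NCL}. Their coefficients are Euler
characteristics of projectivized complements of linear subspace arrangements. The
classes of these complements in the Grothendieck ring define the motivic series
$\cP(\bL,\bt)$ and $\cZ(\bL,\bt)$ \cite{NLin}.

Nagy and N\'emethi \cite{NN} carried these definitions over to cusps, whose graph is a
cycle. They related both series to the generating series $\cZ^{\eca}(\bL,\bt)$ of the
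spaces of effective Cartier divisors on the reduced exceptional curve. In their theorem
below, $\cV$ and $\cE$ are the sets of vertices and edges of the graph, and
$x_v=\bt^{E_v^*}$. All definitions are recalled in Section \ref{s:prel}.

\begin{theorem}[\cite{NN}]\label{th:main}
For the minimal resolution of any cusp singularity one has
\begin{align}
\cP(\bL,\bt)=\cZ(\bL,\bt)&=1+\frac{\cZ^{\eca}(\bL,\bt)-1}{\bL-1},\label{eq:A}\\
\cZ^{\eca}(\bL,\bt)&=\frac{\prod_{(u,v)\in\cE}\,(1-x_u-x_v+\bL x_ux_v)}
{\prod_{v\in\cV}\,(1-x_v)(1-\bL x_v)},\label{eq:B}\\
\cP(\bt)=\cZ(\bt)&=1+\sum_{v\in\cV}\frac{x_v}{1-x_v}
+\sum_{(u,v)\in\cE}\frac{x_u}{1-x_u}\cdot\frac{x_v}{1-x_v}.\label{eq:C}
\end{align}
\end{theorem}

This includes the graph with two vertices and two edges, and the graph with one vertex
and one loop. For the latter, \eqref{eq:C} reads $1+x/(1-x)^2$.

\subsection{}
The proof in \cite{NN}, the only earlier one known to us, reaches the motivic series
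through the spaces of divisors. These spaces are stratified by the support and by the
local equations at the nodes, which gives \eqref{eq:B} \cite[\S 3.5]{NN}. The
arrangement complements are the fibers of the Abel map, and this map is shown to be
locally trivial on each stratum. That step uses Laufer's integration of the Gorenstein
form, and repeated blow-ups for the divisors supported at nodes \cite[\S 3.6]{NN}.
Formula \eqref{eq:C} is obtained by a case analysis of alternating Riemann--Roch sums
\cite[\S\S 3.2--3.4]{NN}.

In this note we compute the arrangement complements directly. A section of a line
bundle on a cycle of rational curves is a cyclic list of polynomials, in which the last
coefficient of each polynomial is matched with the first coefficient of the next. Take
these coefficients as coordinates. Then the sections vanishing on a given component
form a \emph{coordinate} subspace, which depends only on the degrees of the bundle
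(\S\ref{ss:coord}). The complement is therefore a union of coordinate tori, and one
count of these tori gives both the motivic and the numerical formula
(\S\ref{ss:count}). Neither the spaces of divisors nor the Abel map enter this
computation. Their relation to the series is a consequence of it (\S\ref{ss:abel}).

In \cite{NN}, formula \eqref{eq:B} is proved for every graph of rational curves. We do
not need this for cusps, but for completeness we give a short independent proof in
\S\ref{ss:general}.

Two steps are taken from \cite{NN}: the use of Grauert--Riemenschneider vanishing in
Lemma \ref{lem:AT}, and the remark that \eqref{eq:C} can be recovered by expanding at
$\bL=1$. The coordinates themselves are classical. They correspond to the degenerate
theta functions of Mumford's construction \cite{Mu}, see \cite[\S 2]{GS}. Counting
words by cutting them into blocks is also standard \cite[Ch.~I]{FS}. Our contribution is
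the observation that these coordinates reduce the theorem to such a count.

\section{Preliminaries regarding the series}\label{s:prel}

\subsection{Notations}\label{ss:not}
Let $\tX\to X$ be a resolution of a small Stein representative of a normal surface
singularity. We assume that the reduced exceptional curve $E=\sum_{v\in\cV}E_v$ has
rational components and only nodes as singularities. The edges $e\in\cE$ of the dual
graph are the nodes of $E$; loops and multiple edges are allowed. The singularity is a
\emph{cusp} if its minimal resolution is of this kind and the graph is a cycle of length
$n\geq1$.

The rational cycles $E_v^*$ are defined by $(E_v^*,E_u)=-\delta_{uv}$. They freely
generate the lattice $L'$ over $\Z$, and the cone $\cS'$ over $\Z_{\geq0}$. We always
write $l'=\sum_va_vE_v^*$. Thus a line bundle has Chern class $-l'$ exactly when it has
degree $a_v$ on each $E_v$, and $\bt^{l'}=\prod_vx_v^{a_v}$.

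We denote by $[Y]$ the class of $Y$ in the Grothendieck ring of complex varieties, and
put
\[
\bL=[\C],\qquad s=\bL-1=[\C^*],\qquad y_v=\frac{x_v}{1-x_v}=x_v+x_v^2+\cdots .
\]
The coefficients of our series will be seen to lie in the polynomial subring $\Z[\bL]$,
and division by $\bL-1$ is understood there. A bijective morphism $Y\to Y'$ gives
$[Y]=[Y']$. Indeed, in characteristic zero it is an isomorphism over a dense open subset
of $Y'$, and one concludes by noetherian induction.

\subsection{The two arrangements and their series}\label{ss:series}
We follow \cite{NN}. For each $l'\in L'$ choose a line bundle $\cL=\cO_{\tX}(-l')$ with
Chern class $-l'$. For $l'=0$ we take the trivial bundle. Otherwise the choice is
arbitrary, so both conventions of \cite[\S 3.2]{NN} are covered. Set
\begin{align*}
T(l')&=H^0(E,\cL|_E),& T_v(l')&=\{f\in T(l'):\ f|_{E_v}=0\},\\
A(l')&=H^0(\tX,\cL)/H^0(\tX,\cL(-E))\subset T(l'),& A_v(l')&=A(l')\cap T_v(l').
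\end{align*}
The analytic and the topological motivic series are
\[
\cP(\bL,\bt)=\sum_{l'}\,[\bP(A(l')\setminus\cup_vA_v(l'))]\,\bt^{l'},\qquad
\cZ(\bL,\bt)=\sum_{l'}\,[\bP(T(l')\setminus\cup_vT_v(l'))]\,\bt^{l'}.
\]
Only $l'\in\cS'$ contribute, since $a_v<0$ forces $T_v(l')=T(l')$. Both constant terms
are $1$, since $A(0)=T(0)=\C$ and $T_v(0)=0$.

Taking the topological Euler characteristic of each coefficient gives $\cP(\bt)$ and
$\cZ(\bt)$. By inclusion--exclusion and $\chi_{\rm top}(\bP V)=\dim V$, the coefficient
of $\bt^{l'}$ in $\cP(\bt)$ equals
\[
\sum_{I\subset\cV}(-1)^{|I|}\dim
\frac{H^0(\tX,\cL(-\sum_{v\in I}E_v))}{H^0(\tX,\cL(-E))},
\]
which is its usual definition in terms of the filtration.

\subsection{Line bundles and effective Cartier divisors on $E$}\label{ss:glue}
The normalization of $E$ is a disjoint union of lines $\bP^1_v$. Fix a coordinate $z$ on
each of them, and let $l'\in\cS'$. A section of $\cO(a_v)$ on $\bP^1_v$ is a polynomial
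$f_v(z)$ of degree $\leq a_v$. Its value at $\infty$ means the coefficient of $z^{a_v}$.

A node $e=(u,v)$ has two preimages $p_e\in\bP^1_u$ and $q_e\in\bP^1_v$. A line bundle on
$E$ is a line bundle on the normalization, together with an identification of the fibers
at $p_e$ and $q_e$ for every $e$. So every bundle with degrees $a_v$ is isomorphic to one
of the bundles $\cL_{\blam}$, $\blam\in(\C^*)^{\cE}$, whose sections are the tuples
$f=(f_v)_v$ with
\begin{equation}\label{eq:glue}
f(p_e)=\lambda_e\,f(q_e)\qquad(e\in\cE).
\end{equation}
Since $\operatorname{Aut}\cO(a_v)=\C^*$, the isomorphisms $\cL_{\blam}\to\cL_{\bmu}$ are
the rescalings
\begin{equation}\label{eq:scale}
f_v\mapsto\gamma_vf_v\quad(\gamma_v\in\C^*),\qquad\text{where }
\mu_e=\lambda_e\gamma_u/\gamma_v\ \text{ for all } e=(u,v).
\end{equation}

An effective Cartier divisor on $E$ is the same as an isomorphism class of pairs
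consisting of a line bundle and a section which does not vanish identically on any
component. The divisors with degrees $a_v$ form a variety $\eca^{-l'}(E)$, and any
algebraic family of such pairs defines a morphism to it (\cite[\S 3]{Kl}; see also
\cite[\S 3]{NNI}). The \emph{Abel map} forgets the section. The space $\eca^0(E)$ is a
point, the empty divisor. Finally,
\[
\cZ^{\eca}(\bL,\bt)=\sum_{l'\in\cS'}\,[\eca^{-l'}(E)]\,\bt^{l'}.
\]

\section{The series of a cusp singularity}

In \S\S\ref{ss:coord}--\ref{ss:abel}, $\tX$ is the minimal resolution of a cusp. We
number the components $1,\dots,n$ cyclically, reading $n+1$ as $1$. We choose the
coordinates so that the $v$-th node joins $p_v=\infty\in\bP^1_v$ to
$q_v=0\in\bP^1_{v+1}$.

\subsection{The arrangements in coordinates}\label{ss:coord}

\begin{lemma}\label{lem:AT}
$A(l')=T(l')$ for every $l'\in\cS'$. Hence $\cP(\bL,\bt)=\cZ(\bL,\bt)$.
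\end{lemma}

\begin{proof}
Let $K$ be the canonical class. The Grauert--Riemenschneider theorem \cite{GR,La} says
that $H^1(\tX,\cM)=0$ for any line bundle $\cM$ with $\deg\cM|_{E_v}\geq(K,E_v)$ for all
$v$. Each $\bP^1_v$ contains exactly two preimages of nodes, so adjunction gives
$(K+E,E_v)=-2+2=0$. Thus $\cL(-E)$ has degree $a_v+(K,E_v)$ on $E_v$. Therefore
$H^1(\tX,\cL(-E))=0$, and $H^0(\tX,\cL)\to H^0(E,\cL|_E)$ is onto.
\end{proof}

Fix $l'\in\cS'\setminus\{0\}$, and put $b_0=0$, $b_v=a_1+\cdots+a_v$ and $d=b_n>0$.
Using indices modulo $d$, define
\[
U(l')=\{[c_0:\dots:c_{d-1}]\in\bP^{d-1}:\
(c_{b_{v-1}},c_{b_{v-1}+1},\dots,c_{b_v})\neq0\ \text{ for } v=1,\dots,n\}.
\]
The rescalings \eqref{eq:scale} preserve the product $\lambda_1\cdots\lambda_n$, and by
choosing $\gamma_2,\dots,\gamma_n$ in turn we can make
$\lambda_1=\dots=\lambda_{n-1}=1$. Hence every bundle on $E$ with degrees $a_v$ is
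isomorphic to $\cL_\lambda:=\cL_{(1,\dots,1,\lambda)}$ for exactly one $\lambda\in\C^*$.

\begin{proposition}\label{prop:coord}
For every $\lambda\in\C^*$, the formulae
\begin{equation}\label{eq:string}
f_v=c_{b_{v-1}}+c_{b_{v-1}+1}\,z+\cdots+c_{b_v}z^{a_v}\quad(1\leq v\leq n),
\qquad c_d:=\lambda c_0,
\end{equation}
define a linear isomorphism $\C^d\to H^0(E,\cL_\lambda)$,
$(c_0,\dots,c_{d-1})\mapsto f$. It identifies $U(l')$ with the projectivized set of
sections having all $f_v\neq0$. In particular,
$\bP(T(l')\setminus\cup_vT_v(l'))\simeq U(l')$.
\end{proposition}

\begin{proof}
The first $n-1$ conditions \eqref{eq:glue} say that the coefficient of $z^{a_v}$ in $f_v$
is the constant term of $f_{v+1}$. So the coefficient lists of $f_1,\dots,f_n$,
overlapped at their ends, form a single arbitrary string $c_0,\dots,c_d$. The last
condition is $c_d=\lambda c_0$, and since $d>0$ it merely eliminates $c_d$. Finally,
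$c_d=0$ if and only if $c_0=0$, so the conditions $f_v\neq0$ are those defining $U(l')$.
\end{proof}

\begin{example}
For $n=3$ and $a_1=a_2=a_3=1$ the sections are
$(c_0+c_1z,\ c_1+c_2z,\ c_2+\lambda c_0z)$, and $U(l')$ is $\bP^2$ minus the three
coordinate points. For $n=1$ one gets $U(l')=\bP^{d-1}$.
\end{example}

\subsection{The computation of $\cP(\bL,\bt)=\cZ(\bL,\bt)$}\label{ss:count}
By a \emph{coordinate torus} of $\bP^{d-1}$ we mean the locus where $k\geq1$ prescribed
coordinates are nonzero and the others vanish. Its class is $s^{k-1}$. By its
definition, $U(l')$ is a disjoint union of such tori.

To list them, replace each nonzero coefficient of $f_v$ in \eqref{eq:string} by the
letter $1$. This turns $f_v$ into a word $w_v$ of length $a_v+1$ in the letters $0,1$,
such that for all $v=1,\dots,n$:
\begin{enumerate}
\item[(i)] $w_v$ contains the letter $1$;
\item[(ii)] the last letter of $w_v$ is the first letter of $w_{v+1}$.
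\end{enumerate}
Call a tuple of words $w=(w_1,\dots,w_n)$ satisfying (i) and (ii) a \emph{pattern}, and
define its degrees by $a_v=\operatorname{length}(w_v)-1$. Erase the last letter of each
word and concatenate the results. The word obtained has length $d$, and it records which
of $c_0,\dots,c_{d-1}$ are nonzero. Let $k(w)$ be the number of its letters $1$.

Thus, for $l'\neq0$, the patterns with degrees $a_v$ correspond bijectively to the tori
contained in $U(l')$, and the torus of $w$ has class $s^{k(w)-1}$. For $l'=0$ the only
pattern is $(1,\dots,1)$, and it has $k=0$. Summing over all patterns, we get
\begin{equation}\label{eq:F}
F:=\sum_w s^{k(w)}\prod_vx_v^{a_v}
=1+s\sum_{l'\in\cS'\setminus\{0\}}[U(l')]\,\bt^{l'}.
\end{equation}

\begin{proposition}\label{prop:count}
$\displaystyle F=\prod_{v=1}^n\frac{1+s\,y_vy_{v+1}}{1-s\,y_v}$.
\end{proposition}

\begin{proof}
Write $0^m$ for a run of $m$ zeros. Cutting a word which satisfies (i) before each letter
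$1$, we write it uniquely as
\[
w_v=0^{\alpha_v}\,(1\,0^{g_1-1})\cdots(1\,0^{g_r-1})\,(1\,0^{\beta_v}),
\qquad \alpha_v,\beta_v,r\geq0,\quad g_1,\dots,g_r\geq1 .
\]
Then $a_v=\alpha_v+g_1+\dots+g_r+\beta_v$. The word contributes $r$ to $k(w)$ if
$\beta_v=0$, and $r+1$ if $\beta_v>0$. Condition (ii) says that $\beta_v$ and
$\alpha_{v+1}$ are both zero or both positive.

So a pattern is an independent choice, for each $v$, of a list $(g_1,\dots,g_r)$ and of
such a pair $(\beta_v,\alpha_{v+1})$. The lists contribute the factor
$\sum_{r\geq0}(sy_v)^r$ to $F$, and the pairs contribute the factor $1+sy_vy_{v+1}$.
\end{proof}

By Lemma \ref{lem:AT}, Proposition \ref{prop:coord} and \eqref{eq:F},
\begin{equation}\label{eq:PZF}
\cP(\bL,\bt)=\cZ(\bL,\bt)=1+\frac{F-1}{s}.
\end{equation}
Multiply the numerator and the denominator in Proposition \ref{prop:count} by
$\prod_v(1-x_v)^2$. Since
\[
(1-x_u)(1-x_v)(1+sy_uy_v)=1-x_u-x_v+\bL x_ux_v,\qquad
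(1-x_v)(1-sy_v)=1-\bL x_v,
\]
we see that $F$ is the right hand side of \eqref{eq:B}. Moreover,
$F=1+s\sum_v(y_v+y_vy_{v+1})+O(s^2)$, and the Euler characteristic sends $s$ to $0$.
Hence \eqref{eq:PZF} gives \eqref{eq:C}.

\subsection{The series $\cZ^{\eca}(\bL,\bt)$ for cusps}\label{ss:abel}
Let $l'\in\cS'\setminus\{0\}$. The pair $(\cL_\lambda,f)$ in \eqref{eq:string} depends
algebraically on $(\lambda,c)$, and rescaling $c$ does not change its divisor. So it
defines a morphism
\begin{equation}\label{eq:triv}
\C^*\times U(l')\longrightarrow\eca^{-l'}(E).
\end{equation}
A divisor determines its line bundle, hence $\lambda$, and then it determines $f$ up to
$H^0(\cO_E^*)=\C^*$. By Proposition \ref{prop:coord}, the morphism \eqref{eq:triv} is
therefore bijective, and $[\eca^{-l'}(E)]=s\,[U(l')]$. Now \eqref{eq:F} reads
$\cZ^{\eca}(\bL,\bt)=F$. This is \eqref{eq:B}, and it turns \eqref{eq:PZF} into
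\eqref{eq:A}. The proof of Theorem \ref{th:main} is complete. \qed

\begin{remark}
(a) Composed with \eqref{eq:triv}, the Abel map is the projection onto $\C^*$.

(b) Nagy and N\'emethi noticed that \eqref{eq:C} is the Hilbert series of the
Stanley--Reisner ring of the graph (for $n\geq3$). In the count above, the nonconstant
monomials of that ring correspond to the patterns with $k(w)=1$, that is, to the torus
fixed points of the toric varieties $U(l')$.

(c) The vanishing used in Lemma \ref{lem:AT} can also be read from Proposition
\ref{prop:coord}. It gives $h^0(\cL_\lambda)=d=\chi(\cL_\lambda)$, so $H^1$ vanishes for
every bundle on $E$ whose degrees are nonnegative and not all zero. On the minimal
resolution this applies to $\cL(-mE)|_E$ for all $m\geq1$. The theorem on formal
functions then gives $H^1(\tX,\cL(-E))=0$.
\end{remark}

\subsection{The series $\cZ^{\eca}(\bL,\bt)$ for a general graph}\label{ss:general}
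We return to an arbitrary resolution as in \S\ref{ss:not}. Nothing above depends on this
subsection.

\begin{theorem}[{\cite[\S 3.5]{NN}; for trees see also \cite{NLin}}]
Formula \eqref{eq:B} holds whenever $E$ is a nodal curve with rational components.
\end{theorem}

\begin{proof}
Fix $l'\in\cS'$. Let $M$ be the set of tuples $f=(f_v)_v$ of monic polynomials with
$\deg f_v\leq a_v$, regarded as a disjoint union of affine spaces. Let
$Y\subset M\times(\C^*)^{\cE}$ be defined by \eqref{eq:glue}. A unique rescaling
\eqref{eq:scale} makes given nonzero polynomials $f_v$ monic. Hence the morphism
$Y\to\eca^{-l'}(E)$ is bijective.

For a preimage $p$ of a node, put $\ep_p(f)=1$ if $f(p)=0$, and $\ep_p(f)=0$ otherwise.
Split $M$ into the locally closed sets $M_\ep$ on which all the $\ep_p$ are constant. The
equation $f(p_e)=\lambda_ef(q_e)$ determines $\lambda_e\in\C^*$ if neither value
vanishes, has no solution if exactly one vanishes, and leaves $\lambda_e$ free if both
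vanish. So over $M_\ep$ the variety $Y$ is empty or is the product of $M_\ep$ with a
torus, and
\[
[Y]=\sum_\ep\,[M_\ep]\prod_{e\in\cE}
\bigl(1-\ep_{p_e}-\ep_{q_e}+\bL\,\ep_{p_e}\ep_{q_e}\bigr).
\]
Indeed, in the three cases the factor of $e$ equals $1$, $0$ and $\bL-1$.

Expand the product. Each monomial has the form $\prod_{p\in B}\ep_p$ for a set $B$ of
distinct points, of which $m_v$, say, lie on $\bP^1_v$. The sum
$\sum_\ep[M_\ep]\prod_{p\in B}\ep_p$ is the class of $\{f\in M: f|_B=0\}$. This set maps
bijectively onto $\prod_v\bP H^0(\bP^1_v,\cO(a_v-m_v))=\prod_v\bP^{a_v-m_v}$, where
$\bP^j=\emptyset$ for $j<0$. Summing over $l'$, the monomial contributes
\[
\prod_v\ \sum_{a\geq0}\,[\bP^{a-m_v}]\,x_v^{a}
=\prod_v\frac{x_v^{m_v}}{(1-x_v)(1-\bL x_v)}.
\]
Hence $\cZ^{\eca}(\bL,\bt)$ is obtained from the product over $\cE$ by substituting $x_v$
for each $\ep_p$ with $p\in\bP^1_v$, and dividing by $\prod_v(1-x_v)(1-\bL x_v)$. This is
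\eqref{eq:B}.
\end{proof}

\end{document}
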